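\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Uniqueness and nonuniqueness of nodal bound states]{Uniqueness and nonuniqueness of nodal bound states on spherically symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of $\Delta u-\omega u+|u|^{p-1}u=0$ with a given number of nodes on spherically symmetric manifolds. For $\omega>0$, Badalucco proved their uniqueness under two structural hypotheses $(\Phi)$ and (H), a restriction (R) on the exponent, and conditions at the pole and at infinity. We prove it under $(\Phi)$ and a weak form of (H) alone. We also show, in every dimension $n\ge3$, that it is false without (H). On hyperbolic spaces of dimension two and three we obtain uniqueness in the whole range $\omega>-(n-1)^2/4$. In higher dimensions we obtain it outside an interval of frequencies of length less than $1/4$.
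\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The focusing Schr\"odinger equation $i\partial_t\Psi+\Delta\Psi+|\Psi|^{p-1}\Psi=0$ admits the standing wave $e^{i\omega t}u(x)$ exactly when
\begin{equation}\label{pde}
\Delta u-\omega u+|u|^{p-1}u=0 .
\end{equation}
For the metric $dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$ and a radial profile, this is
\begin{equation}\label{ode}
u''+g(r)u'+f(u)=0,\qquad f(u)=|u|^{p-1}u-\omega u,
\end{equation}
where $g=(n-1)\psi'/\psi$, which we assume to be positive and $C^1$. We ask whether a \emph{bound state}, a square integrable radial solution tending to zero, is determined up to sign by the number $k$ of its zeros. We call $p>1$ \emph{subcritical} if $(n-2)p<n+2$.

\begin{introtheorem}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Uniqueness.)} Let $\omega>0$ and $p>1$. Suppose that, for some constant $m\ge0$, the equation $\varphi'=g\varphi-m$ has a positive solution with
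\[
(\Phi)\quad\varphi'>0\ge\varphi'',\qquad\qquad(\mathrm H)\quad\varphi''+g\varphi'\ge0 .
\]
Then for every $k\ge0$ there is at most one $k$-node bound state, up to sign.
\item \textup{(Hyperbolic spaces.)} Let $p$ be subcritical. On $\Hyp^n$, with curvature $-1$, there is exactly one $k$-node bound state up to sign, for every $k\ge0$, provided that
\begin{equation}\label{range}
\omega>-\frac{(n-1)^2}4\quad(n=2,3),\qquad
\omega\ge-\frac{2(p+1)(n-1)^2}{(p+3)^2}\quad(n\ge4).
\end{equation}
\item \textup{(Nonuniqueness.)} For every $n\ge3$ and every subcritical $p$, part \textup{(i)} is false without \textup{(H)}, even for smooth metrics.
\end{enumerate}
\end{introtheorem}

These are proved, in slightly stronger forms, as Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. The bottom of the spectrum of $-\Delta$ on $\Hyp^n$ is $(n-1)^2/4$, so for $n=2,3$ part (ii) covers every $\omega$ for which $-\Delta+\omega$ is coercive. For $n\ge4$ it covers every $\omega\ge-n(n-2)/4$. It leaves open an interval of length less than $1/4$, which we have not been able to treat.

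\subsection*{Part I: uniqueness}
The question was raised for $\R^n$ by Berestycki and Lions~\cite{BL}. Kwong~\cite{Kw} settled the case $k=0$, and Tang~\cite{T} every $k$ for $n\ge3$. For $n=2$ see \cite{CGY,ZZ}, for weighted equations \cite{CGH}, and for a double power on $\R^n$ see \cite{CW}.

The closest work is that of Badalucco~\cite{B}, who formulated $(\Phi)$ and (H) and extended Tang's induction over the critical points of $u$ to \eqref{ode}. Besides these two hypotheses, \cite[Theorem~10.5]{B} requires that $\gamma=\lim_{r\to0}rg(r)$ exist and exceed $1$, that a Liouville--Green condition hold at infinity, and that
\[
(\mathrm R)\qquad\gamma\ge\tfrac85\quad\text{or}\quad p\ge\tfrac2{\gamma-1}.
\]
Part (i) removes these three requirements. For example, it covers $g=\gamma/r$ for all $\gamma\ge1$, including the range $1<\gamma<\frac85$, $\frac{3-\gamma}{\gamma-1}<p<\frac2{\gamma-1}$, which is missed by both \cite{B} and \cite{CGH}.

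On $\Hyp^n$, the theorem of \cite{B} applies when $n\ge3$ and $\omega>0$. We know of no earlier uniqueness theorem for nodal bound states on $\Hyp^2$, or on $\Hyp^n$ with $\omega<0$. Positive solutions were shown to be unique by Mancini and Sandeep~\cite{MS}, except when $n=2$ and $\omega<-2(p+1)/(p+3)^2$ (see also \cite{GS}). Corollary~\ref{cor} supplies that case.

We use the functions $P,P_1,M,Q$ of \cite{T}, in a form that extends the one in \cite{B}, but we do not argue by induction. Instead we find an explicit curve that the vector $(Q,M)$, which encodes the derivative of $u$ with respect to $u(0)$, cannot overtake as it turns around the origin. That this curve is a barrier follows from one identity, \eqref{D}. The argument does not rely on the uniqueness theorems of \cite{T,B}, and it gives a short proof of uniqueness on $\R^n$.

\subsection*{Part II: nonuniqueness}
In \cite[Remark~10.3]{B}, the hypotheses (H) and (R) are both attributed to the method. Part (iii) shows that (H), unlike (R), cannot simply be deleted. Our example is flat in a large ball, near whose boundary $g$ drops by a small factor. Its outermost bump can then be placed inside or outside the ball, and this produces three bound states with the same number of nodes.

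\subsection*{Organization}
Section~\ref{sec:set} states the results. Sections~\ref{sec:poh} and~\ref{sec:var} develop the Pohozaev identities and the barriers. Section~\ref{sec:A} proves (i), Section~\ref{sec:B} proves (ii), and Section~\ref{sec:C} proves (iii).

\part{Uniqueness}

\section{Setting, hypotheses and statements}\label{sec:set}

Let $g\in C^1((0,\infty))$ be positive, let $p>1$, and put $G(r)=\int_1^rg$ and $F(u)=\int_0^uf$. For $\alpha>0$ let $u(\cdot,\alpha)$ solve \eqref{ode} with $u(0)=\alpha$, $u'(0)=0$. By the contraction argument of \cite[\S3]{B}, which at the origin uses only $g>0$, this solution is unique, global, and $C^1$ in $\alpha$. The \emph{variation} $v=\partial_\alpha u$ solves
\begin{equation}\label{lin}
Lv:=v''+gv'+f'(u)v=0
\end{equation}
with $v(0)=1$, $v'(0)=0$. The zeros $z_1<z_2<\cdots$ of $u$ are simple, and $N(\alpha)$ denotes their number. The energy $E=\frac12u'^2+F(u)$ satisfies $E'=-gu'^2$.

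A \emph{$k$-node bound state} is a solution with $k$ zeros such that $u\to0$ and $u\in L^2(e^Gdr)$. For $\omega>0$ the last condition is automatic. Indeed, if $u$ is positive near infinity and $u\to0$, then eventually $(e^Gu')'\ge\frac\omega2e^Gu$. So $e^Gu'$ is eventually negative and increasing, whence
\begin{equation}\label{tail}
\int^\infty e^G|u|\,dr<\infty,\qquad e^Guu'\to0\qquad(\omega>0).
\end{equation}
We say that \emph{property} (U) holds if, for every $k\ge0$:
\begin{enumerate}[label=(U\arabic*)]
\item There is at most one $k$-node bound state with $u(0)>0$. Its variation has exactly one zero in each of the $k+1$ nodal intervals and does not belong to $L^2(e^Gdr)$.
\item The set $\{N\ge k+1\}$ is empty or a half-line $(\alpha_k,\infty)$, on which $dz_{k+1}/d\alpha<0$.
\end{enumerate}
Thus (U1) includes radial nondegeneracy, and (U2) gives uniqueness for the radial Dirichlet problem in every ball.

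\begin{theorem}[Uniqueness]\label{thm:A}
Let $\omega>0$ and $\theta=\min\{1,\frac2{p-1}\}$. Suppose that $\varphi>0$ solves $\varphi'=g\varphi-m$ for a constant $m\ge0$, and satisfies $(\Phi)$ and
\[
(\mathrm H_p)\qquad\varphi''+g\varphi'+2\theta\,\varphi'^2/\varphi\ge0 .
\]
Then \textup{(U)} holds.
\end{theorem}

The setting of \cite{B} is the case $m=\gamma-1>0$, $\varphi=me^G\int_r^\infty e^{-G}$. Bound states with any number of nodes exist if $\gamma\ge1$, $(\gamma-1)p<\gamma+3$ and $r^2g(r)\to\infty$ as $r\to\infty$ \cite[Theorem~2.2]{B}.

\begin{theorem}[Hyperbolic spaces]\label{thm:B}
Let $n\ge2$ and $g=(n-1)\coth r$, let $p$ be subcritical, and assume \eqref{range}. Then \textup{(U)} holds, and a $k$-node bound state exists for every $k\ge0$.
\end{theorem}

Positive $H^1$ solutions of \eqref{pde} on $\Hyp^n$ are radial about some point \cite[Theorem~2.1]{MS}. Hence the case $k=0$ gives the following.

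\begin{corollary}\label{cor}
For all $p>1$ and $\omega>-\frac14$, equation \eqref{pde} has exactly one positive solution in $H^1(\Hyp^2)$, up to isometries.
\end{corollary}

\section{Frames and Pohozaev identities}\label{sec:poh}

From now on $I$ denotes either $(0,z]$, where $z$ is a zero of $u$, or $(0,\infty)$, in which case $u$ is a bound state.

A \emph{frame} is a pair $(\varphi,\chi)$ of positive functions of $r$. It defines a time $t$ by $dt=dr/\varphi$ and an unknown $y=u/\chi$. A dot means $d/dt$, and we identify intervals in $r$ and in $t$. Put
\begin{gather*}
s=\varphi',\qquad S=-\dot s,\qquad\mu=-\dot\chi/\chi,\qquad m=g\varphi-s-2\mu,\\
c=\frac{2s}{p-1}-\mu,\qquad Z=\varphi^2\Big(\omega-\frac{\chi''+g\chi'}\chi\Big).
\end{gather*}
In all our frames $s,\mu,m,\dot Z$ are locally Lipschitz, and identities involving their derivatives hold almost everywhere. Equation \eqref{ode} becomes
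\[
\ddot y+m\dot y+(\varphi^2|u|^{p-1}-Z)y=0 .
\]
Define
\begin{gather*}
X=-\frac{\dot y}y,\qquad W=\frac{e^Gu^2}\varphi,\qquad U=\frac{p-1}{p+1}\varphi e^G|u|^{p+1},\qquad V=\frac2{p-1}U-ZW,\\
P=WX(X-m)+V,\qquad P_1=P+U,\qquad R=(p+1)cU-\dot ZW-\dot mWX .
\end{gather*}
The products $WX$, $WX^2$, $UX$ extend continuously to the zeros of $u$, where $P=WX^2>0$. In particular, $P\ge0$ implies $P_1>0$. From the definitions and the equation,
\begin{equation}\label{basic}
\dot W=(m-2X)W,\qquad\dot U=\big((p-1)c+m-(p+1)X\big)U,\qquad W\dot X=P_1,
\end{equation}
and therefore
\begin{equation}\label{poh}
\dot P=(2c-m)U-\dot ZW-\dot mWX,\qquad\dot P_1=R-(p+1)UX .
\end{equation}

The next lemma follows the argument of \cite[Proposition~2.5]{T} and \cite[Proposition~13.4]{B}.

\begin{lemma}[Positivity]\label{lem:pos}
Suppose that $m$ and $\omega_0:=Z/\varphi^2$ are nonnegative constants, that $s>0$ is nonincreasing, and that $\mu\ge0$ is nondecreasing. Suppose that $\chi$ is positive and $C^1$ on $[0,\infty)$ with $\chi'(0)=0$. If $I=(0,\infty)$, suppose also that $y\to0$ and $WX\to0$ at infinity. Then
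\begin{equation}\label{pos}
P\ge0\quad\text{and}\quad WX^2+V>0\qquad\text{on }I .
\end{equation}
\end{lemma}

\begin{proof}
We have $WX^2+V=2\varphi e^G\chi^2\tilde E$, where
\[
\tilde E=\tfrac12y'^2+\frac{\chi^{p-1}|y|^{p+1}}{p+1}-\frac{\omega_0}2y^2,\qquad\tilde E'\le-\frac{m+s}\varphi y'^2 .
\]
The function $\tilde E$ is positive at a zero. For a bound state it has a nonnegative limit and is not eventually constant. So $\tilde E>0$ on $I$, and $P>0$ wherever $WX\le0$.

On a maximal interval where $WX>0$, the function $|u|$ decreases, and by \eqref{poh}
\[
\dot P=s\varphi^2W\Big[\Big(4-(p-1)\frac{m+2\mu}s\Big)\frac{|u|^{p-1}}{p+1}-2\omega_0\Big].
\]
If the bracket is positive at some time, it is positive at all earlier times of the interval. So $P$ first increases and then is nonincreasing, either stage being possibly empty. At both ends $WX=-e^G\chi^2yy'\to0$, so $\liminf P\ge0$ there. Hence $P\ge0$.
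\end{proof}

\section{The variation equation: barriers}\label{sec:var}

\subsection{The identities}
Assume $P\ge0$ on $I$. For any nontrivial solution $v$ of \eqref{lin} put
\[
h=v/u,\qquad M=e^G(u'v-uv')=-W\dot h,\qquad Q=P_1h+XM .
\]
With $\upsilon=v/\chi$ one has $Q=e^G\chi^2\varphi^{-1}(\dot y\dot\upsilon-\ddot y\upsilon)$, so $Q$ is regular at the zeros of $u$. By \eqref{lin}, \eqref{basic} and \eqref{poh},
\begin{equation}\label{sys}
\dot Q=Rh,\qquad\dot M=(p+1)Uh,\qquad h=(Q-XM)/P_1 .
\end{equation}
This is a linear system for $(Q,M)$ with locally bounded coefficients. The polar angle $\vartheta$ of $(Q,M)$ solves
\[
\dot\vartheta=\Theta(t,\vartheta):=P_1^{-1}\big((p+1)U\cos\vartheta-R\sin\vartheta\big)(\cos\vartheta-X\sin\vartheta).
\]
For two solutions, the constant Wronskian
\begin{equation}\label{wr}
e^G(v\tilde v'-v'\tilde v)=\tilde hM-h\tilde M=(\tilde QM-Q\tilde M)/P_1
\end{equation}
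has the sign of $\sin(\vartheta-\tilde\vartheta)$.

Given a function $a(t)$, define
\[
B=aP+cU-\tfrac12\dot ZW,\qquad\beta=B/P_1,\qquad\D(b)=(2b-X)R-(p+1)Ub^2-\dot B .
\]

\begin{lemma}[Identities]\label{lem:id}
For every $b\in\R$,
\begin{equation}\label{D}
\begin{split}
\D(b)={}&\big[(2c-m)(c-a)-(p+1)(c-b)^2-\dot c\big]U-\dot aP\\
&+\tfrac12\big[\ddot Z+(m+2a-4b)\dot Z\big]W+\dot mWX(X+a-2b).
\end{split}
\end{equation}
Suppose that $Z/\varphi^2$ is constant, and put $\delta=a-\beta$, $\hat a=a+\mu$, $\hat\beta=\beta+\mu$, $\hat m=m+2\mu$. Then
\begin{equation}\label{rel}
B=aP+sV-\mu U,\qquad sZW=\delta P+(c-\beta)U,\qquad sV=\hat\beta U-\delta P,
\end{equation}
and $\D(\beta)=\D_0+\D_1$, where
\begin{align}
\D_0&=\delta(4\delta+2s+m-2a)P+\big[(3-p)\hat\beta^2+2(s-\hat a)\hat\beta+\hat m\delta\big]U,\label{D0}\\
\D_1&=SV-\dot aP+\dot\mu U+\dot mWX(X+a-2\beta).\label{D1}
\end{align}
If moreover $\chi=1$, then
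\begin{equation}\label{Dzero}
\D(0)=maU-\dot aP+\big[S-s(2s+m+2a)\big]V+\dot mWX(X+a).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $B$ by \eqref{basic} and \eqref{poh}. The terms $(p+1)cUX$ and $\dot ZWX$ cancel against those in $XR$, and \eqref{D} remains. If $Z/\varphi^2$ is constant, then $\dot Z=2sZ$ and $\ddot Z=(4s^2-2S)Z$. This gives \eqref{rel}. Since $-\dot cU-SZW=SV+\dot\mu U$, it also gives
\[
\D(\beta)-\D_1=\big[(2c-m)(c-a)-(p+1)(c-\beta)^2\big]U+(2s+m+2a-4\beta)sZW .
\]
Inserting the second formula of \eqref{rel} and $(p-1)(c+\mu)=2s$ yields \eqref{D0}. For \eqref{Dzero}, take $b=0$ and insert $sZW=cU-sV$.
\end{proof}

\subsection{Barriers imply uniqueness}

\begin{definition}\label{def:bar}
A \emph{barrier} on $I$ consists of a frame with $P\ge0$ on $I$ and a function $a$ for which one of the following holds:
\begin{enumerate}[label=(B\arabic*)]
\item $\D(\beta)\ge0$ a.e.\ on $I$.
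\item $u\dot y\ne0$ on $\{B\le0\}$, $\ \D(\beta)\ge0$ a.e.\ on $\{B\ge0\}$, and $\D(0)\ge B^2/(WX^2)$ a.e.\ on $\{B<0\}$.
\end{enumerate}
Here $a$ is locally Lipschitz, except possibly for one downward jump, at which both limits of $B$ are nonnegative. The barrier is \emph{strict} if the inequality for $\D$ is strict on a set of positive measure.
\end{definition}

For $\chi=1$, the last condition in (B2) preserves the sign of $Q-Bv/\dot u$. This is a variant of the bridge functions of \cite{T}.

\begin{proposition}\label{prop:bar}
Suppose that there is a barrier on every interval $I=(0,z]$, and a strict barrier on $(0,\infty)$ for every bound state. Then \textup{(U)} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison of angles.} Put $\bar Q=B$. Put $\bar M=P_1$ in case (B1), and $\bar M=P_1+\min\{B,0\}/X$ in case (B2). The angle $\bar\vartheta$ of $(\bar Q,\bar M)$ lies in $(0,\frac{3\pi}2)$ and is locally Lipschitz, apart from a possible upward jump. With $\bar h=(\bar Q-X\bar M)/P_1$,
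\[
(\bar Q^2+\bar M^2)\big(\dot{\bar\vartheta}-\Theta(t,\bar\vartheta)\big)=\bar M(R\bar h-\dot{\bar Q})-\bar Q\big((p+1)U\bar h-\dot{\bar M}\big).
\]
Where $\bar M=P_1$, we have $\bar h=\beta-X$, and the right side is $P_1\D(\beta)$ by \eqref{poh}. Where $\bar M=P_1+B/X$, we have $\bar h=-X$, and the two parentheses on the right equal $\D(0)$ and $\D(0)/X+BP_1/(WX^2)$. The right side is then $P_1[\D(0)-B^2/(WX^2)]$.

Thus $\bar\vartheta$ is a supersolution, while $0$ is a subsolution. Hence the inequalities $\vartheta>0$, $\vartheta\le\bar\vartheta$ and $\vartheta<\bar\vartheta$ each persist forward in time. We claim that $0<\vartheta\le\bar\vartheta$ implies
\begin{equation}\label{star}
M>0\quad\text{or}\quad uv<0 .
\end{equation}
Indeed, if $M\le0$ then $\pi\le\vartheta\le\bar\vartheta$. This requires case (B2), with $B<0<X$ and $u\ne0$. The linear form $Q-XM=P_1h$ is negative at $(-1,0)$ and at $(\bar Q,\bar M)$, hence at $(Q,M)$.

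\emph{Step 2: the origin.} Let $v$ be the variation. As $r\downarrow0$ we have $h\to1/\alpha$ and $M\to0$. So $M>0$ for small $r$ by \eqref{sys}, and we take $\vartheta\in(0,\pi)$ there. Suppose that $\vartheta>\bar\vartheta$ at such a point, and let $\tilde v$ have angle $\bar\vartheta$ at that point. By Step~1, $\bar\vartheta\le\tilde\vartheta<\vartheta$ at all earlier times. There $\tilde M>0$, and the constant $C$ in \eqref{wr} is positive. But
\[
\frac d{dt}\frac{\tilde M}M=\frac{C\dot M}{hM^2},
\]
so $\tilde M/M\to-\infty$ as $r\downarrow0$, a contradiction. Therefore $0<\vartheta\le\bar\vartheta$ on $I$, and \eqref{star} holds on $I$.

\emph{Step 3: the zeros.} By \eqref{star}, $u'v>0$ at each zero of $u$, so $dz_j/d\alpha=-v/u'<0$. A component of the open set $\{N\ge j\}$ cannot have a finite right endpoint, since $z_1,\dots,z_j$ would converge there to zeros that are distinct by simplicity. This proves (U2).

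Recall that $h'=-M/(e^Gu^2)$. By \eqref{star}, $h'<0$ at each zero of $h$, and $h$ tends to $-\infty$ on the left and to $+\infty$ on the right of each zero of $u$. So $v$ has exactly one zero in each bounded nodal interval.

\emph{Step 4: the tail.} Let $u=u(\cdot,\hat\alpha)$ be a $k$-node bound state. Changing the signs of all solutions if needed, assume $u>0$ near infinity. By the Cauchy--Schwarz inequality,
\begin{equation}\label{princ}
\int^\infty\frac{dr}{e^Gu^2}=\infty .
\end{equation}
Since the barrier is strict, $\vartheta<\bar\vartheta$ at some point. Choose $\tilde v$ whose angle at that point is slightly larger than $\vartheta$. Both $v$ and $\tilde v$ satisfy \eqref{star} from there on. If $h\ge0$ on a half-line, then $M$ is positive and nondecreasing there, and \eqref{princ} gives $h\to-\infty$. So $h$ becomes negative, and it then stays negative. The same holds for $\tilde h$. In particular $v$ has exactly one zero in the last nodal interval.

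Fix $\rho$ such that $u>0$ and $v,\tilde v<0$ on $[\rho,\infty)$. By \eqref{wr}, $(\tilde v/v)'=-C/(e^Gv^2)$ with $C>0$. As $\tilde v/v>0$, we get $\int^\infty dr/(e^Gv^2)<\infty$, and so $v\notin L^2(e^Gdr)$.

\emph{Step 5: a new zero.} Let $\alpha$ be slightly larger than $\hat\alpha$, and put $d=u-u(\cdot,\alpha)$ and $w=-\tilde v$. Since $v/\tilde v$ is positive with positive derivative, $d/w>0$ and $(d/w)'>0$ at $\rho$. Suppose that $u(\cdot,\alpha)>0$ on $[\rho,\infty)$. Then $Ld\ge0$ by the convexity of $f$ on $(0,\infty)$, so $e^Gw^2(d/w)'$ is nondecreasing. It follows that $0<d<u$ and
\[
-(w/d)'\ge\frac{C'}{e^Gd^2}\ge\frac{C'}{e^Gu^2}
\]
for some $C'>0$. By \eqref{princ}, this contradicts $w/d>0$. Thus $N(\alpha)\ge k+1$, and by (U2) the same holds for all $\alpha>\hat\alpha$. So there is no $k$-node bound state above $\hat\alpha$, which proves (U1).
\end{proof}

\section{Proof of the uniqueness theorem}\label{sec:A}

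In this section $\omega>0$ and $\chi=1$. Thus $\mu=0$, $c=\frac{2s}{p-1}$, $Z=\omega\varphi^2$, $V=2\varphi e^GF(u)$ and $B=aP+sV$. Put
\begin{equation}\label{astar}
a_*=\min\{c,\ s+m/2\}.
\end{equation}

\begin{lemma}\label{lem:alg}
Assume \eqref{pos}, $s>0$, $a>0$ and $m\ge0$. Here $m$ need not be constant.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $\{B\le0\}$ we have $u\dot u\ne0$. On $\{B<0\}$ we have $V<0$ and
\begin{equation}\label{river}
\D(0)-\frac{B^2}{WX^2}>-\dot aP+\big[s(s+m+2a)-S\big]|V|+\dot mWX(X+a).
\end{equation}
\item On $\{B\ge0\}$ we have $\D_0\ge4\delta^2P$ if $a=a_*$. The same holds if $p\le3$, $a=s$ and $V\le U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a zero of $u$, $B=aP>0$. If $B\le0$, then $V\le0$, $|B|\le s|V|$ and $WX^2>|V|$. So $\dot u\ne0$, and $B^2/(WX^2)<s^2|V|$ if $B<0$. Now use \eqref{Dzero}.

(ii) We check that $\delta(2s+m-2a)\ge0$ and that the bracket in \eqref{D0} is nonnegative.

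If $a=c\le s+m/2$, then $\delta=sZW/P_1\ge0$, so $0\le\beta\le c$. The bracket is $\delta(m+(p-3)\beta)$. It is nonnegative because $m\ge0$ and $m+(p-3)c=2s+m-2c\ge0$.

If $a=s+m/2\le c$, then $(3-p)a-m=(p-1)(c-a)\ge0$. The bracket is $(3-p)\beta^2-2m\beta+ma\ge\frac ma(\beta-a)^2$.

If $a=s$ and $V\le U$, then $\delta=s(U-V)/P_1\ge0$, and the bracket is $(3-p)\beta^2+m\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Use the frame $(\varphi,1)$, in which $m$ is the given constant and $S\ge0$. Lemma~\ref{lem:pos} and \eqref{tail} give \eqref{pos}. We verify (B2) with a nonincreasing $a\ge\theta s$. Hypothesis $(\mathrm H_p)$ reads $S\le s(s+m+2\theta s)$, so for any such $a$ the right side of \eqref{river} is nonnegative. It remains to treat the set $\{B\ge0\}$.

\emph{Step 1: $p\ge3$.} Take $a=a_*=c=\theta s$. Then $\D_1=SB/s\ge0$, and Lemma~\ref{lem:alg}(ii) applies.

\emph{Step 2: $p<3$.} Near the origin $V>0$, since $F(\alpha)=E(0)>0$. Let $t_0$ be the first zero of $P+V$, with $t_0=\infty$ if there is none. Take $a=a_*$ before $t_0$, and $a=s$ from $t_0$ on.

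Before $t_0$ we have $a\ge s$ and $-\dot a\ge S$. Hence $B\ge s(P+V)>0$ and $\D_1\ge S(P+V)\ge0$. At $t_0$ the jump is downward and $B$ becomes $0$. After $t_0$ we have $\D_1=SB/s$. By Lemma~\ref{lem:alg}(ii), it suffices to show that $V\le U$ after $t_0$.

Let $F_0=-\min F$ and $\mathcal E=P/(2\varphi e^G)$. At $t_0$ we have $0\le\mathcal E=-F(u)\le F_0$, and by \eqref{poh}
\[
\dot{\mathcal E}\le2sF(u)-(2s+m)\mathcal E .
\]
Suppose that $F(u)$ reaches a level $\Lambda>F_0$ at a first time $t_1>t_0$. On $[t_0,t_1]$ we have $\dot{\mathcal E}\le(2s+m)(\Lambda-\mathcal E)$, so $\mathcal E(t_1)<\Lambda$. At $t_1$, however, $f(u)\dot u\ge0$ and $uf(u)>0$. So $X\le0$ and $P\ge V$, that is, $\mathcal E(t_1)\ge\Lambda$. This contradiction shows that $F(u)\le F_0$ after $t_0$. Where $|u|^{p-1}\le\omega$ we have $V\le0$. Elsewhere
\[
2F(u)\le2F_0=\tfrac{p-1}{p+1}\omega^{\frac{p+1}{p-1}}\le\tfrac{p-1}{p+1}|u|^{p+1},
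\]
which is $V\le U$.

\emph{Step 3: strictness.} On the tail of a bound state $V<0$. There $\dot P=2sV-mU<0$, so $P>0$, and $\delta P_1=aU-sV>0$. Thus $4\delta^2P>0$. Since \eqref{river} is strict too, the barrier is strict, and Proposition~\ref{prop:bar} applies.
\end{proof}

\section{Bound states on hyperbolic spaces}\label{sec:B}

Let $\gamma=n-1$, $g=\gamma\coth r$ and $\omega>-\gamma^2/4$, and put $\kappa_\omega=(\omega+\gamma^2/4)^{1/2}$. For a bound state, $w=e^{G/2}u$ lies in $L^2(dr)$ and solves $w''=(\kappa_\omega^2+o(1))w$. By comparison with exponentials,
\begin{equation}\label{decay}
e^{G/2}(|u|+|u'|)=O(e^{-\kappa'r})\qquad\text{for every }\kappa'<\kappa_\omega .
\end{equation}
In particular, the bound states are the nontrivial radial $H^1$ solutions.

For $n\ge3$ and $\omega>0$, property (U) follows from Theorem~\ref{thm:A}, because $\varphi=(n-2)e^G\int_r^\infty e^{-G}$ satisfies $(\Phi)$ and (H) \cite[Lemmas~11.7 and~16.2]{B}. In each remaining case we construct the barriers required by Proposition~\ref{prop:bar}.

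\subsection{The spherical frame}
For $0\le\kappa\le\gamma/2$, put $\lambda=\gamma^2/4-\kappa^2$. Let $\chi>0$ be the spherical function, which solves $\chi''+g\chi'+\lambda\chi=0$ with $\chi(0)=1$, $\chi'(0)=0$. Put
\[
\Psi=e^{G/2}\chi,\qquad\hat g=2\Psi'/\Psi,\qquad\varphi=\Psi^2\int_r^\infty\Psi^{-2}.
\]
Then $\varphi'=\hat g\varphi-1$. So in this frame $m=1$ and $Z=(\omega+\lambda)\varphi^2$.

\begin{lemma}\label{lem:sph}
Let $n=2$ and $0\le\kappa\le\frac12$, or $n=3$ and $0<\kappa\le1$. Then $\hat g$, $s$ and $S$ are positive. Moreover $\mu,\dot\mu\ge0$, with $\dot\mu>0$ if $\lambda>0$. If $n=2$ and $\kappa=0$, then $s\ge1$ and $S\le2s$.
\end{lemma}

\begin{proof}
The function $\zeta=-\chi'/\chi$ solves $\zeta'=\zeta^2-g\zeta+\lambda$, with $\zeta(0)=0$ and $\zeta'(0)=\lambda/n$. If $\lambda=0$, then $\zeta=0$. If $\lambda>0$, then $\zeta'>0$, because at a first zero of $\zeta'$ we would have $\zeta''=-g'\zeta>0$. As $\mu=\varphi\zeta$, the claims on $\mu$ follow once $s>0$.

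For $n=3$, $\Psi$ is a multiple of $\sinh\kappa r$ and $\varphi=(1-e^{-2\kappa r})/(2\kappa)$, so the lemma holds.

Let $n=2$ and $j=\frac12-\kappa$, so that $\lambda=j-j^2$. If $j>0$, the function $j\tanh\frac r2$ is a supersolution of the equation for $\zeta$, with defect $j^2\sech^2\frac r2$, and has a larger slope at $0$. Hence in all cases $\zeta\le j\tanh\frac r2$, and
\begin{equation}\label{ghat}
\hat g=\coth r-2\zeta\ge\max\{2\kappa,\ 1/\sinh r\}.
\end{equation}
We have $\Psi''=q\Psi$ with $q=\kappa^2-\frac14\sinh^{-2}r$. So $\hat g'=2q-\frac12\hat g^2<0$ and $\hat g\to2\kappa$. Therefore $\varphi>1/\hat g$, that is, $s>0$. Differentiating $\varphi'=\hat g\varphi-1$ gives
\begin{equation}\label{appell}
2\varphi\varphi''=\varphi'^2-1+4q\varphi^2,\qquad\text{hence}\qquad\varphi'''=4q\varphi'+2q'\varphi,
\end{equation}
the classical equations for a product of two solutions.

If $\kappa>0$, then $\varphi\to1/(2\kappa)$ and $s\to0$ at infinity. If $\kappa=0$, then $\chi$ is the Legendre function $P_{-1/2}(\cosh r)\sim\frac2\pi re^{-r/2}$. In that case $\Psi$ is concave and $\Psi'$ has a positive limit, so $\varphi\sim r$ and $s\to1$. In both cases $Y:=\varphi''\to0$ by \eqref{appell}. Near $r=0$, $Y=(\hat g'+\hat g^2)\varphi-\hat g<0$, because $\hat g'+\hat g^2$ and $\varphi$ are bounded.

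Let $\sigma=-q''/q'=3\coth r-\tanh r$ and $\mathcal L=\partial_r^2+\sigma\partial_r-4q$. With $H=\coth\frac r2$, we compute
\[
\mathcal LY=\Big(4\kappa^2\sigma+\frac1{\sinh r\cosh r}\Big)\varphi'>0,\qquad
\frac{\mathcal LH}H=\frac1{\cosh r}-\frac2{1+\cosh r}-4\kappa^2<0 .
\]
So $Y/H$ has no nonnegative interior maximum. Hence $Y<0$, that is, $S>0$.

Finally let $\kappa=0$. Then $s$ decreases to $1$. By \eqref{ghat}, $\varphi/\sinh r\le s+1$, and \eqref{appell} gives $2S\le1-s^2+(s+1)^2\le4s$.
\end{proof}

Since $\Psi$ increases and $\zeta$ is bounded, \eqref{decay} gives $y\to0$ and $WX\to0$ for bound states. So Lemma~\ref{lem:pos} applies in this frame whenever $\omega+\lambda\ge0$.

\subsection{The case $n=2,3$ and $\omega\le0$}
Take the spherical frame with $\kappa=\kappa_\omega$, and $a=c$. Then $Z=0$ and $\beta=c$, and \eqref{D} reduces to
\[
\D(\beta)=-\dot cP_1=\big(\tfrac2{p-1}S+\dot\mu\big)P_1>0 .
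\]
So (B1) holds strictly. When $Z=0$, the condition $\dot c\le0$ corresponds to the monotonicity of $rK'/K$ in Yanagida's theorem~\cite{Y} on $\Delta u+K(|x|)|u|^{p-1}u=0$. What is added here is Lemma~\ref{lem:sph}, which verifies it.

\subsection{The case $n=2$, $\omega>0$ and $p\le2$}
Take the spherical frame with $\kappa=0$, and $a=\min\{c,s+\frac12\}$. Put $\tau=S/s\in(0,2]$. We have $-\dot a\ge\tau s$, and $\delta\ge0$ where $a=c$. Insert $SV=\tau(\hat\beta U-\delta P)$ in \eqref{D1}. The coefficient of $P$ in $\D(\beta)$ is then at least $4\delta^2-\tau\delta+\tau s\ge0$. The coefficient of $U$ is $\dot\mu+K$, where
\[
K=(3-p)\hat\beta^2+2(s-\hat a)\hat\beta+\hat m\delta+\tau\hat\beta .
\]
Where $a=c$, we have $\hat a=\frac{2s}{p-1}\ge1$, and
\[
K=(3-p)\delta^2+(2s+1-2c)\delta+\tau(\hat a-\delta)\ge\delta^2-\tau\delta+\tau\ge0 .
\]
Where $a=s+\frac12$, we have
\[
K=(3-p)\hat\beta^2+(\tau-2\hat m)\hat\beta+\hat m\hat a\ge0,
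\]
because $|\tau-2\hat m|\le2\hat m$ and $(3-p)\hat a-\hat m=(p-1)(c-a)\ge0$. As $\dot\mu>0$, (B1) holds strictly.

\subsection{The case $n=2$, $\omega>0$ and $p\ge2$}
Put $T=\sech r$ and $J=\artanh T$, so that $J'=-1/\sinh r$ and $\sinh J=1/\sinh r$. Let $r_1$ be the point where $T^2=\frac13$, and let $C=\frac{\sqrt3}2-J(r_1)>0$. Take $\chi=1$ and
\[
\varphi=(J+C)\sinh r\quad(r\le r_1),\qquad\varphi=\tfrac32\tanh r\quad(r\ge r_1).
\]
At $r_1$ both formulas give $\varphi=\sqrt{3/2}$, $s=\frac12$ and $m=1$. Take $a=a_*$ as in \eqref{astar}. We verify (B2).

\emph{Step 1: positivity.} The function $\varphi_0=J\sinh r=J/\sinh J<1$ has $\varphi_0'=g\varphi_0-1=J/T-1$, which is positive and decreasing. Lemma~\ref{lem:pos} in the frame $(\varphi_0,1)$ gives $E>0$ and $2E+uu'/\varphi_0\ge0$. In our frame $0<m/\varphi<1/\varphi_0$, since $m=1$ before $r_1$ and $m/\varphi=\tanh r$ after it. So $P=\varphi e^G(2E+muu'/\varphi)>0$, and \eqref{pos} holds.

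\emph{Step 2: $r<r_1$.} Here $s+1=(J+C)/T$ and $S=(s+1)\big(T^2(s+1)-s\big)$. The inequalities $0\le S\le s(s+1)$ are therefore equivalent to
\[
\frac{2T}{2-T^2}\le J+C\le\frac T{1-T^2}\qquad\big(\tfrac13\le T^2<1\big).
\]
The upper bound is an equality at $T^2=\frac13$, and follows by differentiation in $T$. It gives $s\ge\frac12$, that is, $J+C\ge\frac32T$, which implies the lower bound for $T^2\le\frac23$. For $T^2\ge\frac23$ the lower bound follows by differentiation, since then $(4+2T^2)/(2-T^2)^2\le1/(1-T^2)$.

Thus $\dot a\le0$ and the right side of \eqref{river} is nonnegative. On $\{B\ge0\}$ we use Lemma~\ref{lem:alg}(ii). Where $a=c$, we have $\D_1=SB/s\ge0$. Where $a=s+\frac12$, \eqref{rel} gives
\[
\D(\beta)\ge\big[4\delta^2+\tfrac Ss(s-\delta)\big]P\ge0,
\]
because $S/s\le s+1\le3s$.

\emph{Step 3: $r>r_1$.} Here $m+s=\frac32$ and $s<\frac12$. So $\dot m=S>0$, $m\ge2s\ge c$ and $a=c$. For $0\le b\le c$ we claim that
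\begin{equation}\label{mix}
\tfrac2{p-1}P+(WX^2+V)+(c-2b)WX\ge0 .
\end{equation}
If $WX\ge0$, this follows from $WX^2+V=P+mWX\ge cWX$. If $WX<0$, it follows from $P\ge m|WX|\ge s|WX|$. With $b=0$, \eqref{mix} shows that the right side of \eqref{river} is nonnegative. With $b=\beta$, it gives $\D_1\ge0$ on $\{B\ge0\}$. There $\D(\beta)\ge4\delta^2P$, which is positive where $u\ne0$. So (B2) holds, strictly for bound states.

\subsection{The case $n\ge4$ and $\omega\le0$}
Subcriticality gives $p<3$ and $\eta:=\gamma\frac{p-1}{p+3}\in(0,1)$. We use the transformation of Kwong and Li~\cite{KL}, as in \cite{MS}:
\[
\varphi=\sinh^\eta r,\qquad\chi=\sinh^{(\eta-\gamma)/2}r .
\]
Then $m=c=0$ and $Z=\omega_1\sinh^{2\eta}r+\ell\sinh^{2\eta-2}r$, where
\[
\omega_1=\omega+\frac{\gamma^2-\eta^2}4,\qquad\ell=\frac{(\gamma-1)^2-(1-\eta)^2}4\ge\frac{\gamma^2}{12}.
\]
Condition \eqref{range} says exactly that $\omega_1\ge0$.

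The function $Z$ first decreases and then, if $\omega_1>0$, increases. Since $\dot P=-\dot ZW$, the function $P$ does the opposite. Moreover $P\ge-ZW$, and $ZW\to0$ at the origin. For a bound state $ZW\to0$ at infinity as well, by \eqref{decay} and $4\kappa_\omega^2=4\omega_1+\eta^2$. As $P>0$ at the zeros of $u$, we get $P\ge0$ on $I$.

Take $a=-\eta\varphi\tanh r$. Inserting $\frac12\dot ZW=aP-\beta P_1$ in \eqref{D} gives
\[
\D(\beta)=(3-p)\beta^2U+\big[(2\beta-a)^2-a^2-\dot a\big]P+\tfrac12(\ddot Z+2a\dot Z)W .
\]
Here $-a^2-\dot a=\eta(1+\eta)\varphi^2\sech^2r>0$, and
\[
\frac{\ddot Z+2a\dot Z}{2\varphi^4}=\omega_1\eta^2+\frac{\omega_1\eta(3\eta-1)+\ell(1-\eta)(2-\eta)}{\sinh^2r}+\frac{3\ell(1-\eta)^2}{\sinh^4r}.
\]
This is positive for $\eta\ge\frac13$. It is also positive for $\eta<\frac13$, since then $\omega_1\eta(1-3\eta)\le\gamma^2/48<\ell$ and $(1-\eta)(2-\eta)>1$. So (B1) holds strictly, and (U) is proved in all cases.

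\subsection{Existence}
As $\alpha\to\infty$, the function $\alpha^{-1}u(\alpha^{(1-p)/2}\,\cdot\,,\alpha)$ converges in $C^1_{\rm loc}$ to the regular solution of $w''+\frac\gamma rw'+|w|^{p-1}w=0$, $w(0)=1$, which has infinitely many simple zeros \cite[Lemmas~5.1 and~5.2]{B}. The proofs do not use the sign of $\omega$. So the half-line $(\alpha_k,\infty)$ in (U2) is nonempty. On it put $z=z_{k+1}$ and
\[
\mathcal A=\int_0^ze^G\big(\tfrac12u'^2-F(u)\big)=\frac{p-1}{2(p+1)}\int_0^ze^G(u'^2+\omega u^2).
\]
Using \eqref{ode} and $v(z)=-u'(z)\,dz/d\alpha$, we get
\begin{equation}\label{action}
\frac{d\mathcal A}{d\alpha}=-e^{G(z)}E(z)\frac{dz}{d\alpha}>0 .
\end{equation}
By coercivity, the functions $u\mathbf 1_{(0,z)}$ are therefore bounded in $H^1$ as $\alpha\downarrow\alpha_k$. Hence $e^Gu^2$ is uniformly bounded on $(0,z)$.

On each nodal interval, $\int e^G|u|^{p+1}=\int e^G(u'^2+\omega u^2)\ge\kappa_\omega^2\int e^Gu^2$. So each of the first $k+1$ nodal intervals contains a point where $|u|^{p-1}\ge\kappa_\omega^2$, and these points stay bounded. It follows that $\alpha_k>0$ and $N(\alpha_k)\ge k$. By (U2), $N(\alpha_k)=k$, and so $z\to\infty$. By Fatou's lemma $u(\cdot,\alpha_k)\in H^1$. This completes the proof of Theorem~\ref{thm:B}.\qed

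\part{Nonuniqueness}

\section{Why uniqueness requires more than $(\Phi)$}\label{sec:C}

\begin{theorem}\label{thm:C}
Let $n\ge3$ and $\omega=1$, and let $p$ be subcritical. For every sufficiently large $k$ there is a smooth warping function $\psi$, equal to $r$ near $0$, such that all the hypotheses of \cite[Theorem~10.5]{B} except \textup{(H)} hold, and there are at least three $k$-node bound states with $u(0)>0$.
\end{theorem}

\subsection{Passage through one bump}
Let $w$ be the positive, even, decaying solution of $w''+f(w)=0$ on $\R$. Put $D(\Lambda)=\int_{-\infty}^\Lambda w'^2$ and $D=D(\infty)$.

\begin{lemma}\label{lem:bump}
Let $\varepsilon\to0$ along a sequence, and let $u''+bu'+f(u)=0$ on $[0,\log^2\varepsilon]$, with $|b|\le C\varepsilon$. Suppose that $u(0)=0$ and $E(0)=(\xi+o(1))\varepsilon$, where $\xi>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The first critical point of $u$ is $x=\frac12\log\frac1{\xi\varepsilon}+\tau_p+o(1)$, where $\tau_p$ depends only on $p$. For fixed $\Lambda\in\R$, $u$ has no zero in $(0,x+\Lambda]$ when $\varepsilon$ is small, and $\int_0^{x+\Lambda}u'^2\to D(\Lambda)$.
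\item Suppose that $\liminf E(x+\Lambda)/\varepsilon\ge\xi_1>0$ for every $\Lambda$. Then $u$ has a next zero $z=O(|\log\varepsilon|)$, and $\int_0^zu'^2\to D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $u'(0)>0$. On $[0,1]$, $-F(u)$ is comparable to $u^2$.

(i) As long as $u\le1$ and the ratio $u'^2/(2E(0)-2F(u))$ lies in $[\frac12,2]$, we have $|dE/du|=|bu'|\le C\varepsilon(u+\sqrt\varepsilon)$. Then $|E-E(0)|\le C\varepsilon(u^2+\varepsilon)$, so the ratio is $1+O(\varepsilon)$. This therefore persists until $u=1$, which is reached at the time
\[
(1+O(\varepsilon))\int_0^1\frac{du}{\sqrt{2E(0)-2F(u)}}=\tfrac12\log\frac1{E(0)}+C_p+o(1).
\]
For the last equality, subtract $\int_0^1(2E(0)+u^2)^{-1/2}du$ and use dominated convergence, the difference of the integrands being $O(u^{p-2})$. Up to that time $\int u'^2=\int u'\,du\to\int_0^1\sqrt{-2F}$. At that time $E\to0$, so by continuous dependence the translates of $u$ converge in $C^1_{\rm loc}$ to a translate of $w$. This gives (i).

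(ii) Take $\Lambda$ large. After $x+\Lambda$, as long as $u>0$ and $E>0$, the function $u$ decreases and $|u'|\le C(u+\sqrt\varepsilon)$. On this stretch $\int u'^2\le C(w(\Lambda)^2+\sqrt\varepsilon)$, and $E$ changes by at most $C\varepsilon$ times this amount. So $E\ge\frac12\xi_1\varepsilon$ persists, and $|u'|\ge C^{-1}\sqrt{u^2+\varepsilon}$. Hence $u$ vanishes within a time $O(|\log\varepsilon|)$. Letting $\Lambda\to\infty$ gives the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Put $\gamma=n-1$. Fix any $s_1\in(0,1)$, put $\gamma_1=\gamma-1+s_1$, and fix numbers
\[
\gamma_1D<\xi<\tilde\xi<\gamma D .
\]
In Steps 1 and 2 we take $g=\gamma/r$, for which (U) holds by Theorem~\ref{thm:A} with $\varphi=r$.

\emph{Step 1: two Euclidean solutions.} The function $\alpha\mapsto z_kE(z_k)$ is continuous on $(\alpha_{k-1},\infty)$. By the scaled limit it tends to $\infty$ as $\alpha\to\infty$. As $\alpha\downarrow\alpha_{k-1}$ we have $z_k\to\infty$, and by \eqref{action} $d\mathcal A/dz_k=-z_k^\gamma E(z_k)$, with $\mathcal A>0$. So the lower limit of $z_kE(z_k)$ at $\alpha_{k-1}$ is $0$. We can therefore choose $\alpha<\tilde\alpha$ at which this function takes the values $\xi$ and $\tilde\xi$. Tildes will refer to the second solution. By (U2), $z_i>\tilde z_i$ for $i\le k$.

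We claim that $\tilde z_k\to\infty$ as $k\to\infty$. By \eqref{poh},
\[
2\tilde\xi\,\tilde z_k^{\,\gamma}=\int_0^{\tilde z_k}r^\gamma\Big(\frac{4-(p-1)(n-2)}{p+1}|\tilde u|^{p+1}-2\tilde u^2\Big)dr .
\]
If $\tilde z_k$ stayed bounded, so would $\int_0^{\tilde z_k}r^\gamma|\tilde u|^{p+1}$, by H\"older's inequality. But by Sobolev's inequality each of the $k$ nodal intervals contributes at least a fixed positive amount.

\emph{Step 2: their next bumps separate.} Let $x$ and $\tilde x$ be the first critical points after $z_k$ and $\tilde z_k$. We claim that $x-\tilde x\to\infty$ as $k\to\infty$. Otherwise $x-\tilde x$ is bounded above along a subsequence. Then $\tilde z_k<z_k<x\le\tilde z_k+O(\log\tilde z_k)$ by Lemma~\ref{lem:bump}(i). So the lemma applies to both solutions with the same $\varepsilon=1/z_k$.

Fix $j$ and put $\xi_i=\xi+i\gamma D$. Apply the lemma $j$ times backward from $z_k$, with $b=-(\gamma+o(1))\varepsilon$. The energy increases in this direction, so (ii) applies, and $E(z_{k-i})=(\xi_i+o(1))\varepsilon$ for $i\le j$. Applying (i) from both ends of each nodal interval, we obtain
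\[
x-z_{k-j}=\sum_{i=0}^{j-1}\log\frac1{\xi_i\varepsilon}+\frac12\log\frac1{\xi_j\varepsilon}+(2j+1)\tau_p+o(1),
\]
and likewise with tildes. Since $z_{k-j}>\tilde z_{k-j}$,
\[
\liminf(x-\tilde x)\ge\sum_{i=0}^{j-1}\log\frac{\tilde\xi+i\gamma D}{\xi+i\gamma D}.
\]
The sum diverges as $j\to\infty$, a contradiction.

\emph{Step 3: the metric.} Fix $\Lambda$ so large that $\gamma D(\Lambda)>\tilde\xi$ and $\gamma D(-\Lambda)+\gamma_1D<\xi$. Put $\rho=x-\Lambda-1$. For large $k$ we have $\rho>\max\{z_k,\tilde x+\Lambda\}$. Choose a smooth concave $\varphi$ with $\varphi=r$ on $[0,\rho]$ and $\varphi'=s_1$ on $[\rho+1,\infty)$, and put
\[
g=\frac{\varphi'+\gamma-1}\varphi,\qquad\psi=e^{G/\gamma}.
\]
Then $\psi=r$ on $[0,\rho]$. Moreover $(\varphi e^{-G})'=-(\gamma-1)e^{-G}$, and $\varphi e^{-G}\to0$ because $\int^\infty dr/\varphi=\infty$. So $\varphi$ is the multiplier of \cite{B}, and $(\Phi)$ holds. For large $r$, $g=C_1/(r+C_2)$ with $C_1>1$. Hence the conditions (G1)--(G6) of \cite{B}, which concern regularity and the behavior of $g$ at $0$ and $\infty$, also hold. So does (R), as $\gamma\ge2$.

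\emph{Step 4: $N$ is not monotone.} Consider the solutions with initial values $\alpha$ and $\tilde\alpha$ for the new $g$. They are unchanged on $[0,\rho]$. By Lemma~\ref{lem:bump}(i),
\[
\tilde z_k\,\tilde E(\tilde x+\Lambda)\to\tilde\xi-\gamma D(\Lambda)<0 .
\]
No zero can occur once the energy is negative, so $N(\tilde\alpha)=k$ for large $k$.

For the other solution put $\varepsilon=1/z_k$. We have $g\le\gamma\varepsilon$ after $z_k$, and $g\le\gamma_1\varepsilon$ after $x-\Lambda$. By Lemma~\ref{lem:bump}(i), the new critical point is $x+o(1)$, and for every $\Lambda'$
\[
\liminf E(x+\Lambda')/\varepsilon\ge\xi-\gamma D(-\Lambda)-\gamma_1D>0 .
\]
By Lemma~\ref{lem:bump}(ii), $N(\alpha)\ge k+1$ for large $k$.

\emph{Step 5: conclusion.} We use two results that hold under (G1)--(G6) and $(\Phi)$ for subcritical $p$. First, $N$ is constant near every initial value that does not give a bound state \cite[Proposition~13.7]{B}. Second, $N\le j+1$ near a $j$-node bound state \cite[Lemma~6.1]{B}.

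The open set $\{N\ge k+1\}$ contains $\alpha$ and all large initial values. It contains neither $\tilde\alpha$ nor any initial value at which $F<0$. So it has a boundary point in each of $(0,\alpha)$, $(\alpha,\tilde\alpha)$ and $(\tilde\alpha,\infty)$. At such a point $N\le k$, and $N$ is not locally constant. By the first result the point gives a bound state, and by the second that bound state has exactly $k$ nodes.\qed

\end{document}
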